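\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{mainthm}{Main Theorem}

\def\R{\mathbb R}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\faq{\mathfrak a_{\rm q}}
\def\fah{\mathfrak a_{\rm h}}
\def\Aq{A_{\rm q}}
\def\HP{\mathfrak H_P}
\def\HPq{\mathfrak H_{P,{\rm q}}}
\def\prq{{\rm pr}_{\rm q}}
\def\pra{{\rm pr}_{\mathfrak a}}
\def\cI{\mathcal I}
\def\ga{\alpha}
\def\gb{\beta}
\def\gl{\lambda}
\def\gs{\sigma}
\def\gS{\Sigma}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{A short proof of the convexity theorem\\ for semisimple symmetric spaces}
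\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the convexity theorem of B\u alibanu and van den Ban for a reductive symmetric space $G/H$ and an arbitrary minimal parabolic subgroup. One inclusion is reduced to the Cauchy--Schwarz inequality. The other follows from an induction over faces and the intermediate value theorem. The convexity theorems of Kostant and of van den Ban are not used, and are recovered as special cases.
\end{abstract}

\section{Introduction}

This paper contains a new proof of the convexity theorem of \cite{BB} for a symmetric space $G/H$, in the generality in which it is stated there. Thus $G$ is a real reductive group of the Harish-Chandra class, $\gs$ is an involution of $G$, and $H$ is open in the fixed point group $G^\gs$.

Fix a Cartan involution $\theta$ commuting with $\gs$, and put $K=G^\theta$ and $\tau=\gs\theta$. The decompositions of the Lie algebra into $+1$ and $-1$ eigenspaces for $\theta$ and for $\gs$ are written
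\[
\fg=\fk\oplus\fp=\fh\oplus\fq .
\]
The fixed point algebra of $\tau$ is $\fg_+=(\fk\cap\fh)\oplus(\fp\cap\fq)$. Let $B$ be a symmetric bilinear form on $\fg$ which extends the Killing form of $[\fg,\fg]$, is invariant under $\Ad(G)$, $\theta$ and $\gs$, and makes $\langle U,U'\rangle=-B(U,\theta U')$ an inner product.

Choose $\faq$ maximal abelian in $\fp\cap\fq$ and $\fa\supseteq\faq$ maximal abelian in $\fp$. Then $\fa=\fah\oplus\faq$ with $\fah=\fa\cap\fh$. We write $\pra:\fg\to\fa$ and $\prq:\fa\to\faq$ for the orthogonal projections, and put $A=\exp\fa$ and $\Aq=\exp\faq$. Let $\gS$ be the set of roots of $\fa$ in $\fg$. For $\ga\in\gS$ let $H_\ga\in\fa$ be the coroot, so that $H_\ga\perp\ker\ga$ and $\ga(H_\ga)=2$, and put
\[
Y_\ga=\prq H_\ga=\tfrac12(H_\ga+H_{\tau\ga}).
\]
For $X\in\faq$ the numbers $\langle X,Y_\ga\rangle$ and $\ga(X)$ have the same sign.

The minimal parabolic subgroups $P$ containing $A$ correspond to the positive systems $\gS(P)$ of $\gS$. If $N_P$ is the unipotent radical of $P$, the Iwasawa projection $\HP:G\to\fa$ is given by $g\in K\exp\HP(g)\,N_P$. We put $\HPq=\prq\circ\HP$.

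\begin{defi}
Let $W_{K\cap H}=N_{K\cap H}(\faq)/Z_{K\cap H}(\faq)$, and let
\[
\gS(P)_-=\{\ga\in\gS(P):\ \tau\ga\in\gS(P),\ \fg_\ga\not\subseteq\fg_+\},
\qquad
\Gamma(P)=\sum_{\ga\in\gS(P)_-}\R_{\geq0}\,Y_\ga .
\]
The group $H$ is called essentially connected if $H=Z_{K\cap H}(\faq)H^\circ$.
\end{defi}

The condition $\fg_\ga\not\subseteq\fg_+$ is automatic when $\tau\ga\neq\ga$, so these definitions agree with those of \cite{BB}.

\begin{mainthm}[Theorem \ref{t:main}]
Suppose that $H$ is essentially connected. For every minimal parabolic subgroup $P\supseteq A$ and every $a\in\Aq$,
\[
\HPq(aH)=\conv(W_{K\cap H}\cdot\log a)+\Gamma(P).
\]
\end{mainthm}

For $\gs=\theta$ this is Kostant's nonlinear convexity theorem \cite[Thm.~4.1]{Kos}. If $\tau\ga\in\gS(P)$ for all $\ga\in\gS(P)$ that do not vanish on $\faq$, it is van den Ban's theorem \cite[Thm.~1.1]{Ban}.

We now outline the proof. Denote the left-hand side by $\cI_P$ and the right-hand side by $\Omega_P$. Section \ref{s:structure} collects the structure theory that we need. In Section \ref{s:simple} we consider one simple root $\ga$. Depending on the position of $\ga$ relative to $\gs$, we find half-lines or segments parallel to $Y_\ga$ in $\cI_P$, and we compare $\cI_P$ with the image for the adjacent parabolic subgroup.

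In Section \ref{s:inequalities} we show that $\cI_P$ satisfies each linear inequality defining $\Omega_P$. The comparison lets us change $P$ until the linear form in question is dominant. The inequality is then an instance of the Cauchy--Schwarz inequality.

The proof is completed in Section \ref{s:proof}. Every proper face of $\Omega_P$ is the analogous polyhedron for a smaller group, so by induction $\cI_P$ contains the boundary of $\Omega_P$. To fill in the interior it is then enough to be able to move in a \emph{single} direction, and one of the simple roots always provides such a direction. In particular, the generators of $\Gamma(P)$ that come from non-simple roots need no separate treatment.

The only earlier proof of the general theorem known to us is that of \cite{BB}. It extends the method of \cite{Ban}, which goes back to Heckman \cite{Hec}. It derives a properness result from \cite{Ban}, determines the critical sets of the components of $h\mapsto\HPq(ah)$ and the signatures of their Hessians for regular $a$, and reaches singular $a$ by a limit. None of these steps occurs below, and we use no result of \cite{BB}, \cite{Ban} or \cite{Kos}. For complex $G$ and antilinear $\gs$, Foth and Otto \cite{FO} gave a symplectic proof of van den Ban's theorem. It relies on the properness result of \cite{Ban} and on a convexity theorem for proper moment maps.

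Our method is closest to Kostant's original treatment \cite{Kos} of the case $H=K$. From it we take the use of highest weight vectors for one inclusion, and of induction and segments produced by rank one subgroups for the other. Zellhofer and K\"ohl \cite{ZK} have carried this approach over to Kac--Moody groups, again for $H=K$, by a study of the faces of the convex hull. Changing $P$ one simple root at a time is the device of Gindikin and Karpelevi\v c \cite{GK}; it also appears in \cite[Sections 2.1 and 4]{BB}. What we add is the treatment of a general $H$ by these means, in Sections \ref{s:simple}--\ref{s:proof}.

\section{Preliminaries from structure theory}\label{s:structure}

In this section we list the standard facts that will be used, and prove three elementary lemmas.

\subsection{Decompositions and the Weyl group}

For the following three facts, and for the basic theory of parabolic subgroups, see \cite[Ch.~VI, VII]{Kna} and \cite[Ch.~2]{GV}.

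\begin{enumerate}
\item[(F1)] $H^\circ=(K\cap H^\circ)\exp(\fp\cap\fh)$, and $K\cap H^\circ=\exp(\fk\cap\fh)$.
\item[(F2)] The algebra $\fg_+$ is reductive, and $\fp\cap\fq=\Ad(K\cap H^\circ)\faq$. The roots of $\faq$ in $\fg_+$ form a root system $\Delta$ in their span. Its reflection group $W$ equals $W_{K\cap H^\circ}$.
\item[(F3)] The centralizer $L$ in $G$ of a subspace of $\fa$ is a $\theta$-stable group of the Harish-Chandra class. It has $P\cap L$ as a minimal parabolic subgroup, and the associated Iwasawa projection is $\HP|_L$.
\end{enumerate}
We also need the following decomposition, see \cite{Mos} and \cite{FJ}.
\begin{enumerate}
\item[(F4)] $G=K\Aq H^\circ$.
\end{enumerate}
Indeed, a shortest geodesic from a point of $G/K$ to the closed orbit $H^\circ K/K$ meets the orbit perpendicularly. Hence $G=H^\circ\exp(\fp\cap\fq)K$, and (F4) follows from (F2) on taking inverses.

If $L$ in (F3) is $\gs$-stable, we write $H_L$ for the identity component of $L^\gs$. Everything said about $(G,H^\circ)$ then applies to $(L,H_L)$, with the same $\fa$ and $\faq$.

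If $H$ is essentially connected, then $KaH=KaH^\circ$ for $a\in\Aq$, and $W_{K\cap H}=W$. Neither side of the Main Theorem changes when $H$ is replaced by $H^\circ$. \emph{From now on we assume that $H$ is connected.} We fix $a\in\Aq$ and put
\[
\cI_P=\HPq(KaH),\qquad \Omega_P=\conv(W\cdot\log a)+\Gamma(P).
\]
Both sets depend only on the $W$-orbit of $a$. The set $\Omega_P$ is closed and convex.

For $X\in\faq$, let $W_X$ be the group generated by the reflections $s_\gb$ with $\gb\in\Delta$ and $\gb(X)=0$.

\begin{lemma}\label{l:min}
Let $X,Y\in\faq$, and suppose that $Y$ minimizes $\langle X,\cdot\,\rangle$ on $W\cdot Y$. Then
\begin{enumerate}
\item[\rm(a)] $\gb(X)\gb(Y)\leq0$ for all $\gb\in\Delta$;
\item[\rm(b)] the set of all minimizers in $W\cdot Y$ is $W_X\cdot Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the inequality $\langle X,s_\gb Y\rangle\geq\langle X,Y\rangle$. For (b), choose a positive system of $\Delta$ for which $X$ is dominant. The group $W_X$ permutes the minimizers. It moves any of them to one on which the positive roots that vanish on $X$ are $\leq 0$. By (a) this minimizer is antidominant, and $W\cdot Y$ has only one antidominant element.
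\end{proof}

\subsection{The Iwasawa projection}

Let $\Pi$ be the set of simple roots of $\gS(P)$. For $S\subseteq\Pi$, let $\fa^S$ be the span of the $H_\ga$ with $\ga\in S$, and let $L_S$ be the centralizer of $\bigcap_{\ga\in S}\ker\ga$. Let $\fn_S$ be the sum of the root spaces $\fg_\gamma$ with $\gamma\in\gS(P)$ outside the span of $S$. Then $L_S$ normalizes $N_S=\exp\fn_S$, and $N_P=(N_P\cap L_S)N_S$. In particular, $G=KL_SN_S$.

\begin{lemma}\label{l:iwasawa}
\mbox{}
\begin{enumerate}
\item[\rm(a)] If $g\in G$ and $U\in\fl_S+\fn_P$, then $\HP(g\exp U)\in\HP(g)+\pra U+\fa^S$.
\item[\rm(b)] If $c\in A$ and $k\in K$, then $\|\HP(ck)\|\leq\|\log c\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $\HP$ at $e$ is $\pra$. Let $g=kbn\in KAN_P$. Since $\HP(kxbn)=\HP(x)+\log b$ for all $x\in G$, we obtain, for $U\in\fg$,
\[
\frac{d}{dt}\Big|_{0}\HP(g\exp tU)=\pra\Ad(bn)U,
\qquad
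\frac{d}{dt}\Big|_{0}\HP(\exp(tU)g)=\pra\Ad(k^{-1})U .
\]
The second derivative displayed has norm at most $\|U\|$ for every $g$, and (b) follows by integration.

Now let $U\in\fl_S+\fn_P$, so that $B(\fn_S,U)=0$. If $X\in\fa$ is orthogonal to $\fa^S$, then $\Ad(bn)^{-1}X\in X+\fn_S$, and hence $B(X,\Ad(bn)U)=B(X,U)$. Thus $\pra\Ad(bn)U\in\pra U+\fa^S$ for every $g$, and (a) follows by integration.
\end{proof}

\begin{lemma}\label{l:rep}
Let $\ga\in\Pi$ and $S=\Pi\setminus\{\ga\}$. There is a representation of $G$ on a Euclidean space $V$, with $K$ acting by orthogonal and $\fp$ by symmetric maps, together with a unit vector $v$ of $\fa$-weight $\gl$, such that
\begin{enumerate}
\item[\rm(a)] $\fn_Pv=0$ and $\fl_Sv\subseteq\R v$;
\item[\rm(b)] $\gl(H_\ga)>0$, and $\gl(H_\gamma)=0$ for $\gamma\in S$;
\item[\rm(c)] $\|gv\|=e^{\gl(\HP(g))}$ for $g\in G$, and $\langle Uv,v\rangle=\gl(\pra U)$ for $U\in\fg$.
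\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=\dim\fn_S$. Take $V=\bigwedge^d\fg$ with the adjoint action, and let $v$ span $\bigwedge^d\fn_S$. Then (a) holds. It implies the first formula of (c), and the second follows by differentiation. For $\gamma\in S$ we have $H_\gamma\in[\fl_S,\fl_S]$, so $\gl(H_\gamma)=0$. Finally, $\gl$ is the sum of the roots in $\fn_S$ with multiplicities. Hence $\gl\in m\ga+{\rm span}\,S$ with $m>0$, and $0<\langle\gl,\gl\rangle=m\langle\gl,\ga\rangle$.
\end{proof}

\section{The image in the direction of a simple root}\label{s:simple}

In this section we study $\cI_P$ along lines parallel to $Y_\ga$, for $\ga\in\Pi$. Since $\tau\ga=-\gs\ga$, the root $\ga$ is of exactly one of the following types:
\[
{\rm(i)}\ \ \ga\in\gS(P)_-\,;\qquad\quad
{\rm(ii)}\ \ \fg_\ga\subseteq\fg_+\,;\qquad\quad
{\rm(iii)}\ \ \gs\ga\in\gS(P).
\]
In type (ii) we have $\gs\ga=-\ga$ and $Y_\ga=H_\ga$. Moreover, $\fg_+$ is a $\theta$-stable subalgebra, and $\fg_{2\ga}=[\fg_\ga,\fg_\ga]$ by $\mathfrak{sl}_2$-theory. Therefore
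\begin{equation}\label{e:typeii}
\fg_{\pm\ga},\ \fg_{\pm2\ga}\subseteq\fg_+\qquad\text{if $\ga$ is of type (ii).}
\end{equation}

We denote by $P^\ga$ the minimal parabolic subgroup with positive system $s_\ga\gS(P)$. This system arises from $\gS(P)$ by changing the sign of $\ga$, and of $2\ga$ if that is a root.

\begin{lemma}\label{l:ray}
If $\ga\in\Pi$ is of type {\rm(i)}, then $\cI_P+\R_{\geq0}Y_\ga\subseteq\cI_P$.
\end{lemma}

\begin{proof}
Choose $E\in\fg_\ga\setminus\{0\}$, in such a way that $\tau E=-E$ if $\tau\ga=\ga$. The element $U=\theta E+\tau E$ lies in $\fh$ and in $\fg_{-\ga}+\fn_P$. Let $g\in aH$. By Lemma \ref{l:iwasawa}(a) with $S=\{\ga\}$,
\[
\HP(g\exp tU)=\HP(g)+f(t)H_\ga\qquad(t\in\R),
\]
where $f$ is continuous and $f(0)=0$. It suffices to show that $f$ is not bounded above. With $v$ as in Lemma \ref{l:rep}, this means that the curve $t\mapsto g\exp(tU)v$, or equivalently $t\mapsto\exp(tU)v$, is unbounded.

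We have $Uv=(\theta E)v\neq0$, because $E(\theta E)v=[E,\theta E]v$ is a non-zero multiple of $H_\ga v$. If $\tau\ga=\ga$, then $U\in\fp$ acts by a symmetric map, so the curve is unbounded. If $\tau\ga\neq\ga$, then the positive root $\tau\ga$ is not a multiple of $\ga$, since it has the same length. So $U\in\fn_{P^\ga}$ acts nilpotently, and the curve is a non-constant polynomial.
\end{proof}

\begin{lemma}\label{l:segment}
Let $\ga\in\Pi$ with $Y_\ga\neq0$. Assume that $\ga$ is of type {\rm(ii)} or that $\gs\ga\in\Pi$.
\begin{enumerate}
\item[\rm(a)] If $z\in\cI_P$, then $\cI_P$ contains the segment from $z$ to its orthogonal projection onto the hyperplane $Y_\ga^\perp$ of $\faq$.
\item[\rm(b)] If $\ga$ is of type {\rm(ii)}, then $\cI_P\subseteq\cI_{P^\ga}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S=\{\ga\}$ in type (ii), and $S=\{\ga,\gs\ga\}$ otherwise. Then $L=L_S$ is $\gs$-stable and $\prq\fa^S=\R Y_\ga$. For $E\in\fg_\ga\setminus\{0\}$, the vector $E+\tau E\in\fl\cap\fg_+$ is non-zero and has $\faq$-weight $\ga|_{\faq}$. By (F2) for $L$, the reflection $s$ of $\faq$ in $Y_\ga^\perp$ is therefore induced by an element of $K\cap H_L$.

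Let $z=\HPq(g)$ with $g\in aH$. By $G=KLN_S$ and (F4) for $L$, there is a $c\in\Aq$ with $g\in KcH_LN_S$. As $H_L$ normalizes $N_S$, it follows that
\[
J:=\HPq(gH_L)=\HPq(cH_L).
\]
The set $J$ is a connected subset of $\cI_P$ containing $z$, $\log c$ and $s\log c$. It lies on the line $z+\R Y_\ga$, by Lemma \ref{l:iwasawa}(a) and because $\fh\perp\faq$. So $J$ is an interval, and
\begin{equation}\label{e:segment}
[\log c,\ s\log c]\subseteq J\subseteq\cI_P .
\end{equation}
The midpoint of this segment is the projection of $z$ onto $Y_\ga^\perp$. This proves (a).

In type (ii), all root spaces of $\fl$ lie in $\fg_+$ by (\ref{e:typeii}), so they are orthogonal to $\fp\cap\fh$. Hence $\fl\cap\fp\cap\fh=\fah$, and $H_L=(K\cap H_L)\exp\fah$ by (F1). Now Lemma \ref{l:iwasawa}(b) gives $\|z\|\leq\|\log c\|$. Since $z\in\log c+\R Y_\ga$, this means that $z\in[\log c,s\log c]$. The argument leading to (\ref{e:segment}) also applies to $P^\ga$ and its simple root $-\ga$, with the same $L$, $N_S$, $g$, $c$ and $s$. Thus $z\in\cI_{P^\ga}$.
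\end{proof}

\begin{lemma}\label{l:cross}
If $\ga\in\Pi$ is of type {\rm(iii)} and $Y_\ga\neq0$, then $\cI_P\subseteq\cI_{P^\ga}$.
\end{lemma}

\begin{proof}
Put $S=\{\ga\}$, so that $N_S=N_P\cap N_{P^\ga}$. As $Y_\ga\neq0$, the positive root $\gs\ga$ differs from $\ga$, and so is not a multiple of $\ga$. For $E\in\fg_\ga+\fg_{2\ga}$ we thus have $\gs E\in\fn_S$ and $E+\gs E\in\fn_P\cap\fh$. Hence $\fn_P=\fn_S+(\fn_P\cap\fh)$. Since $N_S$ is normal in $N_P$, this gives $N_P=N_S(N_P\cap H)$.

Any $g\in aH$ can therefore be written as $g=kbnh$ with $k\in K$, $b\in A$, $n\in N_S$ and $h\in N_P\cap H$. Then $\HP(g)=\log b=\mathfrak H_{P^\ga}(gh^{-1})$.
\end{proof}

\section{Linear inequalities for the image}\label{s:inequalities}

In this section we prove that $\cI_P\subseteq\Omega_P$. For $X\in\faq$ we consider the inequality
\begin{equation}\label{e:ineq}
\langle X,z\rangle\geq\min_{w\in W}\langle X,w\log a\rangle\qquad\text{for all }z\in\cI_P .
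\end{equation}

\begin{lemma}\label{l:dominant}
If $\ga(X)\geq0$ for all $\ga\in\gS(P)$, then {\rm(\ref{e:ineq})} holds.
\end{lemma}

\begin{proof}
After replacing $a$ by a $W$-conjugate, we may assume that the minimum is attained at $w=1$. Let $h\in H$, and write $h=k\exp U$ with $k\in\exp(\fk\cap\fh)$ and $U\in\fp\cap\fh$. By Lemma \ref{l:iwasawa}(a) with $S=\Pi$, there are real numbers $c_\ga$ with
\[
\HP(ah)-\log a-\pra U=\sum_{\ga\in\Pi}c_\ga H_\ga .
\]
Since $\langle X,U\rangle=0$, it suffices to show that $c_\ga\geq0$ whenever $\ga(X)>0$. Fix such an $\ga$, and let $V,v,\gl$ be as in Lemma \ref{l:rep}.

Let $V_+$ be the $\fg_+$-submodule of $V$ generated by $v$. The eigenspaces of $\ad X$ with eigenvalue $\geq0$ lie in $\fl_{\Pi\setminus\{\ga\}}+\fn_P$, so they preserve $\R v$. By the Poincar\'e--Birkhoff--Witt theorem, every $\faq$-weight of $V_+$ is therefore of the form
\[
\gl|_{\faq}+\gb_1+\dots+\gb_r,\qquad r\geq0,\quad\gb_j\in\Delta,\quad\gb_j(X)<0 .
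\]
Here $\gb_j(\log a)\geq0$ by Lemma \ref{l:min}(a). So the symmetric map $a^{-1}$ has norm at most $e^{-\gl(\log a)}$ on $V_+$. The unit vector $kv$ lies in $V_+$. Jensen's inequality for the symmetric map $U$, followed by the Cauchy--Schwarz inequality, now gives
\[
e^{\langle Uv,v\rangle}\ \leq\ \langle\exp(U)v,v\rangle\ =\ \langle ahv,\,a^{-1}kv\rangle\ \leq\ \|ahv\|\,e^{-\gl(\log a)} .
\]
By Lemma \ref{l:rep}(c) and (b), this says that
\[
0\leq\gl\bigl(\HP(ah)-\log a-\pra U\bigr)=c_\ga\gl(H_\ga),
\]
and hence $c_\ga\geq0$.
\end{proof}

\begin{prop}\label{p:upper}
$\cI_P\subseteq\Omega_P$.
\end{prop}

\begin{proof}
The set $\Omega_P$ is the intersection of the closed half-spaces that contain it. If $\langle X,\cdot\,\rangle$ is bounded below on $\Omega_P$, then
\begin{equation}\label{e:dual}
\gamma(X)\geq0\qquad\text{for all }\gamma\in\gS(P)_- ,
\end{equation}
and its minimum is the right-hand side of (\ref{e:ineq}). So it suffices to show that (\ref{e:dual}) implies (\ref{e:ineq}). We fix $X$ and use induction on the number $n(P)$ of roots in $\gS(P)$ that are negative on $X$. The case $n(P)=0$ is Lemma \ref{l:dominant}.

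If $n(P)>0$, choose $\ga\in\Pi$ with $\ga(X)<0$. Then $Y_\ga\neq0$, and $\ga$ is not of type (i), by (\ref{e:dual}). Hence $\cI_P\subseteq\cI_{P^\ga}$ by Lemma \ref{l:segment}(b) or Lemma \ref{l:cross}. Clearly $n(P^\ga)<n(P)$, so it remains to check (\ref{e:dual}) for $P^\ga$. Suppose that $\gamma\in\gS(P^\ga)_-$ and $\gamma(X)<0$. Then $\gamma$ and $\tau\gamma$ are roots in $\gS(P^\ga)$ which are negative on $X$, so neither equals $-\ga$ or $-2\ga$. Both therefore lie in $\gS(P)$. Thus $\gamma\in\gS(P)_-$, contrary to (\ref{e:dual}).
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We have seen in Section \ref{s:structure} that the Main Theorem is equivalent to the following statement for connected $H$.

\begin{thm}\label{t:main}
For every minimal parabolic subgroup $P\supseteq A$ and every $a\in\Aq$,
\[
\HPq(aH)=\conv(W\cdot\log a)+\Gamma(P).
\]
\end{thm}

\begin{proof}
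By Proposition \ref{p:upper} it remains to prove that $\Omega_P\subseteq\cI_P$. We use induction on $\dim G$. Let $\fb$ be the span of the $Y_\ga$ with $\ga\in\Pi$. It contains $Y_\gamma$ for all $\gamma\in\gS$. As every root in $\Delta$ is the restriction of a root in $\gS$, the set $\Omega_P$ lies in the affine space $\log a+\fb$. If $\fb=0$, then $\Omega_P=\{\log a\}\subseteq\cI_P$. So assume that $\fb\neq0$, and let $\partial\Omega_P$ be the boundary of $\Omega_P$ in $\log a+\fb$.

\medskip
\emph{Step 1: the boundary.} Let $z\in\partial\Omega_P$. There is an $X\in\fb\setminus\{0\}$ such that $z$ minimizes $\langle X,\cdot\,\rangle$ on $\Omega_P$. In particular, (\ref{e:dual}) holds. After replacing $a$ by a $W$-conjugate, we may assume that $\log a$ minimizes $\langle X,\cdot\,\rangle$ on its orbit. Write $z$ as a convex combination of points of $W\cdot\log a$ plus a non-negative combination of the $Y_\gamma$, $\gamma\in\gS(P)_-$. By minimality, only minimizers in the orbit and only roots with $\gamma(X)=0$ can occur. Lemma \ref{l:min}(b) gives
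\[
z\in\conv(W_X\cdot\log a)+\sum_{\gamma\in\gS(P)_-,\ \gamma(X)=0}\R_{\geq0}Y_\gamma .
\]
This set is the right-hand side of the theorem for the $\gs$-stable group $L=Z_G(X)$ and its parabolic subgroup $P\cap L$. Since $X\in\fb\setminus\{0\}$, some root does not vanish on $X$, so $\dim L<\dim G$. By induction and (F3), $z\in\HPq(aH_L)$. Thus $\partial\Omega_P\subseteq\cI_P$.

\medskip
\emph{Step 2: the interior.} Let $y\in\Omega_P$ and $Y\in\fb$. If $y+tY\in\Omega_P$ for all $t\geq0$, then on dividing by $t$ and letting $t\to\infty$ we find that $Y$ lies in the closed cone $\Gamma(P)$. Otherwise the half-line meets $\partial\Omega_P$. By Step 1 we conclude:
\begin{equation}\label{e:exit}
\text{if }Y\in\fb\setminus\Gamma(P),\text{ then }y+tY\in\cI_P\text{ for some }t\geq0 .
\end{equation}
We also note that each generator $Y_\gamma=\frac12(H_\gamma+H_{\tau\gamma})$ of $\Gamma(P)$ is non-zero and has non-negative coordinates in the basis $(H_\delta)_{\delta\in\Pi}$ of $\fa^\Pi$, because $\gamma$ and $\tau\gamma$ are positive.

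Suppose first that some $\ga\in\Pi$ is of type (i). By the last remark, $-Y_\ga\notin\Gamma(P)$. So $y-tY_\ga\in\cI_P$ for some $t\geq0$, and $y\in\cI_P$ by Lemma \ref{l:ray}.

Suppose now that no simple root is of type (i). We claim that some $\ga\in\Pi$ satisfies the hypotheses of Lemma \ref{l:segment}, as well as $\pm Y_\ga\notin\Gamma(P)$.
\begin{itemize}
\item If there is a simple root of type (ii), let $\ga$ be one. By (\ref{e:typeii}), no multiple of $\ga$ lies in $\gS(P)_-$. So every generator of $\Gamma(P)$, and hence every non-zero element, has a positive coordinate at some $H_\delta$ with $\delta\neq\ga$. Thus $\pm Y_\ga=\pm H_\ga\notin\Gamma(P)$.
\item If all simple roots are of type (iii), then $\gs\gS(P)=\gS(P)$. So $\gs$ permutes $\Pi$, and $\Gamma(P)=\{0\}$. Take any $\ga\in\Pi$ with $Y_\ga\neq0$; there is one since $\fb\neq0$.
\end{itemize}
This proves the claim. Choose $Y=\pm Y_\ga$ with $\langle y,Y\rangle\geq0$. By (\ref{e:exit}) there is a $t\geq0$ with $z=y+tY\in\cI_P$. The point $y$ lies on the segment from $z$ to its projection onto $Y_\ga^\perp$. Hence $y\in\cI_P$ by Lemma \ref{l:segment}(a).
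\end{proof}

\end{document}
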